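# A Short Proof of the Solvability Theorem for Kinetic Plasma Sheaths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki and Takayama determined when the stationary Vlasov–Poisson system on a half-line has a sheath solution, and showed that the kinetic Bohm criterion is necessary. We give a simpler proof of their theorem, with the same hypotheses and all of its conclusions. Two test functions identify the ion distribution: the first shows by its sign that no ion moves away from the wall, and the second shows that the flux at each energy is conserved. A monotone limit then gives the criterion, and a quadrature gives the potential. Their solvability theorems for emitting and reflecting walls are recovered with one further lemma.

*Keywords:* Vlasov–Poisson system, Plasma sheath, Bohm criterion, Weak solution.

*2020 Mathematics Subject Classification:* 35A01, 35Q83, 76X05.

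## 1 Introduction

This paper aims to simplify the proof of the theorem of Suzuki–Takayama [10] on the existence of a plasma *sheath*. A wall in contact with a plasma collects the fast electrons first and acquires a negative charge. The sheath is the layer of positive space charge that screens the wall from the neutral plasma. We refer to [8] for the physical background.

Bohm [4] found that cold ions must enter this layer at least at the ion acoustic speed. Kinetic versions of his condition are due to Boyd–Thompson [5] and Harrison–Thompson [7]. Riemann [8] derived the condition from the Vlasov–Poisson system, and Geraldini–Brunner [6] extended the derivation by matched asymptotic expansions.

In dimensionless variables, the ion distribution $f(x,\xi)$ and the electrostatic potential $-\phi(x)$ satisfy

$$\xi_1\partial_xf+\phi'\partial_{\xi_1}f=0,\qquad x>0,\ \xi=(\xi_1,\xi')\in\mathbb R^3,\tag{1.1a}$$

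$$\phi''=\int_{\mathbb R^3}f\,d\xi-n_e(\phi),\qquad x>0,\tag{1.1b}$$

$$f(0,\xi)=f_b(\xi)+\alpha f(0,-\xi_1,\xi')\quad(\xi_1>0),\qquad \lim_{x\to\infty}f(x,\xi)=f_\infty(\xi),\tag{1.1c}$$

$$\phi(0)=\phi_b,\qquad \lim_{x\to\infty}\phi(x)=0.\tag{1.1d}$$

The electron density $n_e\in C^2(\mathbb R)$ satisfies $n_e(0)=1$ and $n_e'(0)=-1$. The data $f_b\in L^1(\mathbb R^3_+)$ and $f_\infty\in L^1(\mathbb R^3)$ are nonnegative, and $\alpha\in[0,1]$. The *kinetic Bohm criterion* is the inequality $K\le1$, where

$$K:=\int_{\mathbb R^3}\xi_1^{-2}f_\infty(\xi)\,d\xi\in[0,\infty].$$

The main theorem of [10] settles the solvability of (1.1) for $f_b=\alpha=0$ and $\phi_b>0$. Its proof applies the method of characteristics to an $L^1$ weak solution and reads $f$ off a phase portrait with three families of curves. The criterion comes from Taylor's theorem, with a separate argument for $K=\infty$ and another for the degenerate case. Existence uses the Lipschitz continuity of the square root of the Sagdeev potential $V$, and the weak formulation is checked on smooth approximations of $f_\infty$.

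Our main idea is to use the sign of $f$. One admissible test function makes the integrand of the weak formulation nonpositive, and this forces $f=0$ for $\xi_1>0$. Once all ions move in the same direction, conservation of the flux determines $f$. Thus no trajectory, turning point or trapped region enters the identification of $f$. The remaining case distinctions are replaced by the single limit $V'(s)/s\to1-K$, which holds for finite and infinite $K$ alike. We need neither a second derivative of $V$ nor an existence theorem for differential equations.

Let us indicate what is taken from earlier work. The reduction to $(\phi')^2=2V(\phi)$ goes back to Bernstein–Greene–Kruskal [3] and is used for sheaths in [9, 10]. Solving this equation by quadrature is classical, and the same integral appears in the study of traveling waves by Suzuki–Takayama–Zhang [11]. Our density argument for continuity in $L^1$ is that of [10], as is the use of Hölder's inequality in Section 4. Test functions built from a conserved energy are a standard tool. On a bounded interval, Badsi–Campos Pinto–Després [2] and Badsi [1] constructed sheaths by characteristics and minimization, and [1] uses a quotient like $V'(s)/s$ for estimates. The delta mass limit, also studied in [10], is a separate question which we do not discuss.

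Section 2 states the results. Section 3 contains the whole proof of the main theorem: subsection 3.1 derives the criterion, and subsection 3.2 constructs the solution. Section 4 treats general boundaries. No result of the papers above is used in the proofs.

**Notation.** We write $\mathbb R_+=(0,\infty)$, $\mathbb R^3_\pm=\{\xi;\ \pm\xi_1>0\}$ and $t_+=\max\{t,0\}$. The function $\chi$ is the indicator of $\mathbb R_+$, and the subscript in $C_0$ and $C_0^1$ means compact support. In $L^r(a,b;L^1(\mathbb R^2))$, the $L^1$ norm is taken in $\xi'$ and the $L^r$ norm in the first variable. For a given $\phi$, we set

$$L:=\xi_1\partial_x+\phi'\partial_{\xi_1},\qquad E:=\tfrac12\xi_1^2-\phi(x),\qquad\Theta(x,\xi):=\theta(E,\xi')\quad\text{for }\theta\in C_0^1(\mathbb R^3).$$

Then $LE=L\Theta=0$. If $\phi$ is bounded, $\Theta$ vanishes for large $|\xi|$, uniformly in $x$.

## 2 Main Results

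We use the notion of solution of [10].

**Definition 2.1.** A pair $(f,\phi)$ is a *solution* of (1.1) if the following hold.

(i) $f\in L^1_{loc}(\overline{\mathbb R_+}\times\mathbb R^3)\cap C(\overline{\mathbb R_+};L^1(\mathbb R^3))$ and $\phi\in C^1(\overline{\mathbb R_+})\cap C^2(\mathbb R_+)$.

(ii) $f\ge0$, and $\phi'$ has no zero on $\overline{\mathbb R_+}$.

(iii) $f(x)\to f_\infty$ in $L^1(\mathbb R^3)$ as $x\to\infty$, and

$$\int_0^\infty\!\!\int_{\mathbb R^3}f\,L\psi\,d\xi\,dx+\int_{\mathbb R^3_+}\xi_1f_b\,\psi(0,\xi)\,d\xi=0\qquad\text{for all }\psi\in\mathcal X.\tag{2.1}$$

Here $\mathcal X$ consists of the functions $\psi\in C_0^1(\overline{\mathbb R_+}\times\mathbb R^3)$ with $\psi(0,-\xi_1,\xi')=\alpha\psi(0,\xi)$ for $\xi_1>0$.

(iv) The equations (1.1b) and (1.1d) hold classically.

As in the proofs of [10], condition (ii) includes the point $x=0$. For any solution, $\phi$ is bounded and $\phi''$ tends to $\int f_\infty\,d\xi-1$. Hence a necessary condition is

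$$\int_{\mathbb R^3}f_\infty\,d\xi=1.\tag{2.2}$$

### 2.1 The Completely Absorbing and Attractive Boundary

Let $f_b=\alpha=0$ and $\phi_b>0$. Lemma 3.1 will show that a second necessary condition is

$$f_\infty=0\quad\text{on }\mathbb R^3_+.\tag{2.3}$$

For $s\ge0$, define

$$\rho_i(s):=\int_{\mathbb R^3_-}\frac{|\xi_1|f_\infty(\xi)}{\sqrt{\xi_1^2+2s}}\,d\xi,\qquad V(s):=\int_0^s(\rho_i-n_e)(\sigma)\,d\sigma,$$

and put $B:=\{s>0;\ V>0\text{ on }(0,s]\}$. By dominated convergence, $V\in C^1([0,\infty))$. Therefore $B$ is either empty or the open interval $(0,\sup B)$.

The main theorem is the following.

**Theorem 2.2** ([10, Theorem 2.2]). *Let $f_b=\alpha=0$ and $\phi_b>0$, and let $0\le f_\infty\in L^1(\mathbb R^3)$ satisfy (2.2) and (2.3).*

*(i) If $K<1$, then $B\ne\emptyset$, and (1.1) is solvable exactly when $\phi_b<\sup B$. The solution is unique and satisfies, for some $c,C>0$,*

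$$f(x,\xi)=f_\infty\Big(-\sqrt{\xi_1^2-2\phi(x)},\,\xi'\Big)\,\chi(\xi_1^2-2\phi(x))\,\chi(-\xi_1),\tag{2.4}$$

$$|\phi(x)|+|\phi'(x)|+|\phi''(x)|\le Ce^{-cx}.\tag{2.5}$$

*For $f_\infty\in C^2(\mathbb R^3)$, it is a classical solution in $C^1(\overline{\mathbb R_+}\times\mathbb R^3)\times C^2(\overline{\mathbb R_+})$.*

*(ii) If $K=1$ and $B\neq\emptyset$, all conclusions of (i) other than (2.5) hold.*

*(iii) If $K=1$ and $B=\emptyset$, there is no solution.*

*(iv) If $1<K\le\infty$, there is no solution.*

### 2.2 General Boundaries

Let $I$ be the closed interval with endpoints $0$ and $\phi_b$. For some $r>2$, we consider an attractive or a repulsive wall:

- **(A)** $\phi_b>0$, $\alpha<1$ and $f_b\in L^r(0,\sqrt{2\phi_b};L^1(\mathbb R^2))$;
- **(R)** $\phi_b<0$ and $f_\infty\in L^r_{loc}(\mathbb R;L^1(\mathbb R^2))$.

With $m:=\sqrt{2(-\phi_b)_+}$, the compatibility conditions of [10] read

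$$f_\infty(\xi)=\begin{cases}f_b(\sqrt{\xi_1^2+2\phi_b},\xi')+\alpha f_\infty(-\xi_1,\xi'),&\xi_1>m,\\ f_\infty(-\xi_1,\xi'),&0<\xi_1<m.\end{cases}\tag{2.6}$$

Set

$$G_\pm(E,\xi'):=\begin{cases}f_\infty(\pm\sqrt{2E},\xi'),&E>0,\\ (1-\alpha)^{-1}f_b(\sqrt{2E+2\phi_b},\xi'),&-\phi_b<E<0,\\ 0,&\text{otherwise},\end{cases}$$

where the second line is void in case (R). Define

$$F_s(\xi):=G_\pm(\tfrac12\xi_1^2-s,\xi')\quad\text{on }\mathbb R^3_\pm,\qquad W(s):=\int_0^s\Big(\int_{\mathbb R^3}F_\sigma\,d\xi-n_e(\sigma)\Big)d\sigma.$$

**Theorem 2.3** ([10, Theorems 2.5 and 2.6]). *Assume (A) or (R), together with (2.2), (2.6) and $W\in C^2(I)$. Then (1.1) is solvable exactly when $W>0$ on $I\setminus\{0\}$. The solution is unique, and $f(x)=F_{\phi(x)}$. If $W''(0)>0$, then $W$ is positive near $0$ in $I\setminus\{0\}$, and the solution, when it exists, satisfies (2.5). If $W''(0)<0$, there is no solution.*

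In [10], $W$ is called $V^\pm$, and its positivity on $I\setminus\{0\}$ is written as $\phi_b<\sup B^+$ or $\phi_b>\inf B^-$. These forms are equivalent because $W$ is continuous beyond $\phi_b$, as the proof of Lemma 4.1 shows.

## 3 The Completely Absorbing and Attractive Boundary

In this section $f_b=\alpha=0$ and $\phi_b>0$. Thus $\mathcal X$ consists of the test functions with $\psi(0,\cdot)=0$ on $\mathbb R^3_-$, and every solution has $\phi'<0$ and $0<\phi\le\phi_b$.

For $s\ge0$, the map $\xi\mapsto\xi^s:=(-\sqrt{\xi_1^2+2s},\,\xi')$ sends $\mathbb R^3_-$ onto $\{\xi_1<-\sqrt{2s}\}$ and preserves the measure $|\xi_1|\,d\xi$. For $g\in L^1(\mathbb R^3_-)$, define $T_sg$ by $(T_sg)(\xi^s)=g(\xi)$ on that set, and by zero elsewhere in $\mathbb R^3$. Then

$$\int_{\mathbb R^3}h\,(T_sg)\,|\xi_1|\,d\xi=\int_{\mathbb R^3_-}h(\xi^s)\,g(\xi)\,|\xi_1|\,d\xi\tag{3.1}$$

whenever either side converges absolutely. The choice $h=1/|\xi_1|$ gives

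$$\|T_sg\|_{L^1}\le\|g\|_{L^1},\qquad\int_{\mathbb R^3}T_sf_\infty\,d\xi=\rho_i(s).\tag{3.2}$$

Formula (2.4) says that $f(x)=T_{\phi(x)}f_\infty$.

### 3.1 A Derivation of the Kinetic Bohm Criterion

We begin with the two test functions.

**Lemma 3.1.** *If (1.1) has a solution $(f,\phi)$, then (2.3) holds and $f(x)=T_{\phi(x)}f_\infty$ for every $x\ge0$.*

*Proof.* First take $\psi=a(x)(\xi_1)_+^2\,\Theta\in\mathcal X$, where $\theta\ge0$ and $a\in C_0^1(\overline{\mathbb R_+})$ is nonnegative and nonincreasing. Then

$$L\psi=\big(a'(\xi_1)_+^3+2a\phi'(\xi_1)_+\big)\Theta\le0,$$

with strict inequality where $\psi>0$. Since $f\ge0$, (2.1) forces $f=0$ almost everywhere on $\{\psi>0\}$. Countably many such sets cover $\mathbb R_+\times\mathbb R^3_+$. By continuity in $L^1$, every $f(x)$ vanishes on $\mathbb R^3_+$, and so does $f_\infty$.

Next take $\psi=a(x)\Theta$, with arbitrary $\theta$ and $a\in C_0^1(\mathbb R_+)$. Now $L\psi=a'\xi_1\Theta$, so (2.1) says that the continuous function $x\mapsto\int\xi_1f\,\Theta\,d\xi$ is constant. We evaluate the constant at infinity and then apply (3.1):

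$$\int\xi_1f(x,\xi)\,\Theta(x,\xi)\,d\xi=\int\xi_1f_\infty(\xi)\,\theta(\tfrac12\xi_1^2,\xi')\,d\xi=\int\xi_1(T_{\phi(x)}f_\infty)(\xi)\,\Theta(x,\xi)\,d\xi .$$

All three integrals extend over $\mathbb R^3_-$ only. For fixed $x$, the map $\xi\mapsto(E,\xi')$ is a diffeomorphism of $\mathbb R^3_-$ onto its image. Hence every function in $C_0^1(\mathbb R^3_-)$ is the restriction of some $\Theta(x,\cdot)$, and we conclude that $f(x)=T_{\phi(x)}f_\infty$. ∎

By Lemma 3.1 and (3.2), the potential of any solution satisfies

$$\phi''=V'(\phi)\ \text{ on }\mathbb R_+,\qquad\phi'<0\ \text{ on }\overline{\mathbb R_+},\qquad\phi(0)=\phi_b,\qquad\lim_{x\to\infty}\phi(x)=0.\tag{3.3}$$

To see how $V$ behaves at $0$, put $w=\sqrt{\xi_1^2+2s}$. From (2.2) and (2.3),

$$\frac{V'(s)}s=\frac{1-n_e(s)}s-\int_{\mathbb R^3_-}\frac{2f_\infty}{w(w+|\xi_1|)}\,d\xi\ \longrightarrow\ 1-K\qquad(s\downarrow0).\tag{3.4}$$

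Indeed, the integrand increases to $\xi_1^{-2}f_\infty$, so monotone convergence applies whether or not $K$ is finite. Since $V(0)=0$, it follows that

$$K<1\ \Longrightarrow\ B\ne\emptyset,\qquad\qquad K>1\ \Longrightarrow\ B=\emptyset.\tag{3.5}$$

**Lemma 3.2.** *Let $V\in C^1([0,\phi_b])$ be any function with $V(0)=0$ and $V'(s)/s\to\kappa\in[-\infty,\infty)$ as $s\downarrow0$. Then (3.3) has a solution in $C^1(\overline{\mathbb R_+})\cap C^2(\mathbb R_+)$ if and only if $V>0$ on $(0,\phi_b]$. The solution is unique and belongs to $C^2(\overline{\mathbb R_+})$. It satisfies (2.5) if $\kappa>0$.*

*Proof.* For a solution, $(\phi')^2-2V(\phi)$ is constant. This constant is the limit of $(\phi')^2$ at infinity, so it is zero because $\phi$ is bounded. Since $\phi'<0$ and $\phi$ takes every value in $(0,\phi_b]$, we have $V>0$ there, and

$$x=X(\phi(x)),\qquad X(s):=\int_s^{\phi_b}\frac{d\sigma}{\sqrt{2V(\sigma)}}.$$

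This determines $\phi$.

Conversely, let $V>0$ on $(0,\phi_b]$. Since $\kappa<\infty$, we have $V(s)\le Cs^2$, and so $X(s)\to\infty$ as $s\downarrow0$. Thus $X$ is a decreasing $C^2$ diffeomorphism of $(0,\phi_b]$ onto $[0,\infty)$. Its inverse satisfies $\phi'=-\sqrt{2V(\phi)}$, and differentiation gives (3.3).

If $\kappa>0$, then $c^2s^2\le2V(s)\le Cs^2$ and $|V'(s)|\le Cs$ on $(0,\phi_b]$. Hence $\phi'\le-c\phi$ and $|\phi'|+|\phi''|\le C\phi$, which gives (2.5). ∎

*Proof of Assertions (iii) and (iv) in Theorem 2.2.* By (3.3), (3.4) and Lemma 3.2, a solution can exist only if $\phi_b\in B$. The set $B$ is empty in (iii) by assumption, and in (iv) by (3.5). ∎

### 3.2 Solvability

It remains to prove the converse of Lemma 3.1.

**Lemma 3.3.** *Assume (2.3), and let $\phi$ solve (3.3). Then $f(x):=T_{\phi(x)}f_\infty$ and $\phi$ form a solution of (1.1).*

*Proof.* The map $s\mapsto T_sg$ is continuous into $L^1(\mathbb R^3)$ for $g\in C_0(\mathbb R^3_-)$, by dominated convergence. By the bound in (3.2) and density, the same holds for every $g\in L^1(\mathbb R^3_-)$. As $T_0f_\infty=f_\infty$, this gives the regularity of $f$ and its limit at infinity. Clearly $f\ge0$, and (1.1b) follows from (3.2).

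For $\psi\in\mathcal X$ and $\xi\in\mathbb R^3_-$, the chain rule gives

$$\frac d{dx}\psi(x,\xi^{\phi(x)})=\Big(\frac{L\psi}{\xi_1}\Big)(x,\xi^{\phi(x)}).$$

We use (3.1) with $h=L\psi/|\xi_1|$, and then Fubini's theorem:

$$\int_0^\infty\!\!\int_{\mathbb R^3} f\,L\psi\,d\xi\,dx=\int_{\mathbb R^3_-}\xi_1f_\infty\int_0^\infty\frac d{dx}\psi(x,\xi^{\phi(x)})\,dx\,d\xi=-\int_{\mathbb R^3_-}\xi_1f_\infty\,\psi(0,\xi^{\phi_b})\,d\xi.$$

The last integral is zero because $\xi^{\phi_b}\in\mathbb R^3_-$. This is (2.1). ∎

*Proof of Assertions (i) and (ii) in Theorem 2.2.* By Lemmas 3.1 and 3.3, the solutions of (1.1) are exactly the pairs in which $\phi$ solves (3.3) and $f$ is given by (2.4). We have $B\neq\emptyset$, by (3.5) in (i) and by assumption in (ii). Lemma 3.2 with $\kappa=1-K$ now gives solvability exactly for $\phi_b<\sup B$, uniqueness, $\phi\in C^2(\overline{\mathbb R_+})$, and (2.5) when $K<1$.

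Finally, let $f_\infty\in C^2(\mathbb R^3)$. By (2.3), it vanishes on $\{\xi_1=0\}$ with its derivatives up to order two. Write $f=G(E,\xi')\chi(-\xi_1)$, where $G(E,\xi'):=f_\infty(-\sqrt{2E_+},\xi')$. The functions $G$ and $\nabla_{\xi'}G$ are continuous, $G=0$ for $E\le0$, and for $E>0$

$$\partial_EG(E,\xi')=\int_0^1(\partial_{\xi_1}^2f_\infty)(-t\sqrt{2E},\xi')\,dt.$$

This tends to zero as $E\downarrow0$, locally uniformly in $\xi'$. Hence $G\in C^1(\mathbb R^3)$. Since $\phi>0$, we have $E<0$ near $\{\xi_1=0\}$, and therefore $f\in C^1(\overline{\mathbb R_+}\times\mathbb R^3)$. Equation (1.1a) follows from $LE=0$, and both conditions in (1.1c) hold pointwise by the formula for $f$. ∎

This completes the proof of Theorem 2.2.

**Remark 3.4.** Let $n_e(s)=e^{-s}$ and $K\le1$. Jensen's inequality for the convex function $t\mapsto(1+2st)^{-1/2}$ gives

$$\rho_i(s)\ge(1+2sK)^{-1/2}>e^{-s}\qquad(s>0).$$

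Hence $B=(0,\infty)$, and under (2.2) and (2.3) the criterion is also sufficient, for every $\phi_b>0$. Compare the use of the Schwarz inequality near $s=0$ in [8, 6], and the result for the strict criterion on a bounded interval in [1, Theorem 2.2].

## 4 General Boundaries

Lemma 3.2 applies without change, so only Lemmas 3.1 and 3.3 need a replacement. The definition of $G_\pm$ and (2.6) give

$$G_+=G_-\ \text{ for }-E\in I,\qquad G_+-\alpha G_-=f_b(\sqrt{2E+2\phi_b},\xi')\ \text{ for }E>-\phi_b,\tag{4.1}$$

almost everywhere.

**Lemma 4.1.** *Assume (A) or (R), and (2.6). Let $\phi\in C^1(\overline{\mathbb R_+})$ satisfy (1.1d), with $\phi'$ nowhere zero. Then $f(x)=F_{\phi(x)}$ is the only function in $C(\overline{\mathbb R_+};L^1(\mathbb R^3))$ satisfying Definition 2.1 (iii).*

*Proof. Continuity.* Fix $M>0$. In case (A), let $s\in[0,M]$ and $E_0=0$. In case (R), let $s\in[-M,0]$ and $E_0=2M$. We show that $s\mapsto F_s$ is continuous into $L^1$ by splitting $G_\pm$ at $E=E_0$.

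For the part $E>E_0$, the change of variable has Jacobian $\sqrt{E/(E+s)}\le\sqrt2$, so the density argument of Lemma 3.3 applies. The remaining parts $G^0_\pm:=G_\pm\chi(E_0-E)$ belong to $L^r(\mathbb R;L^1(\mathbb R^2))$ by (A) or (R). They contribute to $\|F_s-F_t\|_{L^1}$ at most

$$\sum_\pm\int_0^{E_0+M}\|G^0_\pm(e-s,\cdot)-G^0_\pm(e-t,\cdot)\|_{L^1(\mathbb R^2)}\frac{de}{\sqrt{2e}}.$$

Since $r>2$, the weight lies in $L^{r/(r-1)}(0,E_0+M)$. Hölder's inequality shows that these parts are integrable, and continuity of translations in $L^r$ shows that the sum tends to zero as $t\to s$. As $F_0=f_\infty$, the function $f$ is continuous into $L^1$ and has the required limit.

*The weak formulation.* For $\psi\in\mathcal X$, put $\psi_\pm(x,E,\xi'):=\psi(x,\pm\sqrt{2E+2\phi(x)},\xi')$ on the interval $D_E:=\{x\ge0;\ E+\phi(x)>0\}$. Since $L\psi=\xi_1\partial_x\psi_\pm$ on $\mathbb R^3_\pm$,

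$$\int_0^\infty\!\!\int_{\mathbb R^3}f\,L\psi\,d\xi\,dx=\int_{\mathbb R^3}\int_{D_E}\partial_x(G_+\psi_+-G_-\psi_-)\,dx\,dE\,d\xi'.$$

An endpoint of $D_E$ at infinity contributes nothing. Neither does an endpoint with $E+\phi(x)=0$, because $\psi_+=\psi_-$ and $G_+=G_-$ there. For $E>-\phi_b$ there is also the endpoint $x=0$, where $\psi_-=\alpha\psi_+$. By (4.1), it contributes $-\int_{\mathbb R^3_+}\xi_1f_b\,\psi(0,\xi)\,d\xi$ in total. This proves (2.1).

*Uniqueness.* Let $g$ be the difference of two such functions. The second test function of Lemma 3.1 gives $\int\xi_1g\,\Theta\,d\xi=0$ for all $x$ and $\theta$. Hence $g(x)$ is even in $\xi_1$.

Fix $y>0$. Put $D=[0,y]$ and $\beta=\alpha$ in case (A), and $D=[y,\infty)$ and $\beta=0$ in case (R). Then $\phi\ge\phi(y)$ on $D$. If $\theta$ is supported in $\{E>-\phi(y)\}$, then $\Theta$ vanishes near $\xi_1=0$ for $x\in D$. Therefore

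$$\psi=a(x)\big(\chi(\xi_1)+\beta\chi(-\xi_1)\big)\Theta$$

belongs to $\mathcal X$ for every $a\in C_0^1(\overline{\mathbb R_+})$ supported in $D\setminus\{y\}$. As $g$ is even, (2.1) yields

$$(1-\beta)\int_Da'(x)J(x)\,dx=0,\qquad J(x):=\int_{\mathbb R^3_+}\xi_1g\,\Theta\,d\xi.$$

So $J$ is constant on $D$. The constant is zero, in case (A) because $a(0)$ is arbitrary, and in case (R) because $g(x)\to0$ in $L^1$. Every function in $C_0^1(\mathbb R^3_+)$ is the restriction of one of these $\Theta(y,\cdot)$. Hence $g(y)=0$ on $\mathbb R^3_+$, and by evenness on $\mathbb R^3$. ∎

*Proof of Theorem 2.3.* By Lemma 4.1, a pair $(f,\phi)$ is a solution exactly when $f(x)=F_{\phi(x)}$ and $\phi$ solves $\phi''=W'(\phi)$ with (1.1d) and $\phi'\neq0$. Moreover $W(0)=W'(0)=0$ by (2.2), so $W'(s)/s\to W''(0)$. In particular, $W$ has the sign of $W''(0)$ near $0$ in $I\setminus\{0\}$ whenever $W''(0)\neq0$. All assertions now follow from Lemma 3.2 with $\kappa=W''(0)$, applied to $\phi$ and $W(s)$ in case (A), and to $-\phi$ and $W(-s)$ in case (R). ∎
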